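\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}

\title[Fundamental divisors and Moishezon twistor spaces]
{Nodal minitwistor lines, fundamental divisors, and Moishezon twistor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\OO}{\mathscr O}
\newcommand{\inv}{{\rm inv}}
\newcommand{\proofend}{\hfill$\square$\par\vspace{2mm}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that for every $n\ge5$ the connected sum $n\CP^2$ carries a self-dual metric whose twistor space is Moishezon and has exactly one fundamental divisor. The previously known Moishezon twistor spaces all have at least a pencil of such divisors, and the range of $n$ is optimal. Our examples admit a $\mathbb C^*$-action. Their algebraicity is deduced from that of the quotient, which is a minitwistor space with {\em nodal}\, minitwistor lines in the sense of Honda and Nakata. On $5\CP^2$ we also construct an example which has no non-zero holomorphic vector field.
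\end{abstract}

\maketitle

\section{Introduction}

By a theorem of N.\,J.\,Hitchin \cite{H81}, only two compact twistor spaces are K\"ahler. On the other hand, the connected sum $n\CP^2$ has Moishezon twistor spaces for every $n$, as C.\,LeBrun \cite{L91} showed, and many further families have been found since. The main tool for studying a twistor space $Z$ is the natural square root $F$ of its anticanonical bundle. The system $|F|$ is called the {\em fundamental system}, and its members are the {\em fundamental divisors}. Moishezon twistor spaces with $\dim|F|\ge2$ are understood through the work of Y.\,S.\,Poon, B.\,Kreussler and F.\,Campana (see \cite{P92,K99,CK98}). The classification for $\dim|F|=1$ was completed by N.\,Honda \cite{Hon15,Hon23}. These results rest on the study of a pencil in $|F|$ and its base locus. It has remained open whether such a pencil always exists: as pointed out in \cite{Hon23}, no Moishezon twistor space with a smaller fundamental system was known.

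In this paper we answer this question. We prove that {\em for every $n\ge5$ there is a Moishezon twistor space on $n\CP^2$ with exactly one fundamental divisor} (Theorem \ref{thm:main}). If $n\le4$, any Moishezon twistor space has $h^0(F)\ge10-2n\ge2$ by the Riemann-Roch formula and Hitchin's vanishing theorem \cite{H80,P88}. So the range of $n$ cannot be improved. We also prove that {\em on $5\CP^2$ there is such a twistor space without non-zero holomorphic vector fields} (Theorem \ref{thm:nosym}).

Our first examples are related to the paper \cite{HN} of Honda and F.\,Nakata. They observed that a minitwistor line may be allowed to have nodes, since only a neighborhood of its normalization enters the twistor correspondence. This gives compact minitwistor spaces of any index $m\ge1$, where $m-1$ is the number of nodes, and they found some of these as quotients of known Moishezon twistor spaces. (See \cite{Hon20,H24} for later examples.) We go in the opposite direction. We first build a twistor space with a $\mathbb C^*$-action, next show that its minitwistor lines are algebraic curves, and then conclude that the twistor space is Moishezon. The advantage is that the computation on the quotient does not depend on $n$. The nodes are unavoidable here: a minitwistor space of index $m$ produces a large linear subsystem of $|mF|$, so that index one would force $h^0(F)\ge4$.

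In Section 2.1 we recall basic facts on twistor spaces and specify the surfaces which will serve as fundamental divisors. In Section 2.2 we show that each of these surfaces, however special, is contained in a twistor space (Theorem \ref{thm:realize}). For this we use the connected sum construction of S.\,Donaldson and R.\,Friedman \cite{DF}. The idea of carrying a divisor through that construction is due to earlier authors, see \cite{KP,KLP,Hon99}. In Section 2.3 we extend $\mathbb C^*$-actions from the divisor to the twistor space (Proposition \ref{prop:action}).

In Section 3.1 we bound $h^0(kF)$ from below in terms of curves on a single fundamental divisor (Lemma \ref{lemma:bound}). This refines the Riemann-Roch argument which Poon used for $n\le3$. In Section 3.2 we pass from algebraic minitwistor lines to the Moishezon property (Proposition \ref{prop:criterion}), and in Section 3.3 we show that the quotient is a minitwistor space in the sense of \cite{HN} (Proposition \ref{prop:mt}).

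In Section 4.1 we give the examples with $\mathbb C^*$-action, and in Section 4.2 the example without symmetry. We do not decide whether the fundamental system of a Moishezon twistor space can be empty.

\vspace{1mm}
\noindent
{\bf Notations and Conventions.}
The real structure is always denoted by $\sigma$, and we write $\ol p=\sigma(p)$. The tangent sheaf is denoted by $\Theta$, and $\Theta(-\log D)$ is the subsheaf of vector fields tangent to a normal crossing divisor $D$. We write tensor products of line bundles additively. A curve and its strict transforms are denoted by the same letter. If $\mathbb C^*$ acts on a sheaf, $h^q_{\inv}$ and $\chi_{\inv}$ are the dimension and the Euler characteristic of the invariant part of its cohomology. We put $x_+=\max(x,0)$.

\section{Twistor spaces with a prescribed fundamental divisor}

\subsection{Fundamental divisors}
Let $Z$ be the twistor space of a self-dual metric on $M=n\CP^2$, where $0\CP^2=S^4$. We use the following standard facts \cite{H80,H81}. A twistor line $L$ satisfies $N_{L/Z}\simeq\OO(1)^{\oplus2}$ and $F\cdot L=2$, and $K_Z=-2F$. We have $H^q(\OO_Z)=0$ for $q>0$. The group ${\rm Pic}\,Z\simeq H^2(Z,\mathbb Z)$ is torsion free, and
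\[
H^2(Z,\mathbb Q)=\mathbb Q\,c_1(F)\oplus H^2(M,\mathbb Q).
\]
A non-zero effective divisor has positive degree on twistor lines, and a real one of degree $2m$ belongs to $|mF|$. If $S\in|F|$ is non-singular, then $F|_S=N_{S/Z}\simeq-K_S$ by adjunction.

Let $\Sigma=\CP^1\times\CP^1$, with coordinates $(z,w)$ and real structure
\[
\sigma(z,w)=(-1/\ol z,\;1/\ol w).
\]
By a {\em real blow-up of length $n$} we mean a surface $S$ obtained from $\Sigma$ by successively blowing up $n$ conjugate pairs $p_i,\ol p_i$ with $|w(p_i)|\ne1$. Infinitely near points are allowed. We write $\ell$ for a general fiber of $w:S\to\CP^1$. Note that $K_S^2=8-2n$.

\begin{definition}\label{def:realized}{\em
A real blow-up $S$ of length $n$ is {\em realized} in a twistor space $Z$ on $n\CP^2$ if
\begin{itemize}
\item[(a)] $S$ is embedded in $Z$ as a member of $|F|$, compatibly with the real structures,
\item[(b)] some real fiber of $w$ is a twistor line,
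\item[(c)] $H^2(Z,\Omega^1_Z)=0$.
\end{itemize}}
\end{definition}

For example, $\Sigma$ is realized in $\CP^3$ as a real quadric.

\begin{lemma}\label{lemma:van}
If $S$ is realized in $Z$, then $H^2(\Theta_Z(-S))=H^2(\Theta_Z)=0$.
\end{lemma}

\noindent Proof.
The Euler number of $Z$ is $2(n+2)$, so $\chi(\Omega^1_Z)=\chi(\OO_Z)-(n+2)=-(n+1)$. Restricting to twistor lines, we see $h^0(\Omega_Z^1)=0$ and $h^3(\Omega_Z^1)=h^0(\Theta_Z\otimes K_Z)=0$. Hence $h^1(\Omega^1_Z)=n+1$ by (c).

The restriction $H^2(Z,\mathbb Q)\to H^2(S,\mathbb Q)$ is injective. Indeed, a class in the kernel has degree zero on twistor lines by (b), so it is some $\alpha\in H^2(M,\mathbb Q)$. Then $0=\alpha\cdot\beta\cdot S=\pm2(\alpha\cdot\beta)_M$ for all $\beta\in H^2(M,\mathbb Q)$, and $\alpha=0$. Therefore the Chern classes of line bundles span an $(n+1)$-dimensional subspace of $H^1(\Omega^1_Z)$ which injects into $H^1(\Omega_S^1)$. So $H^1(\Omega^1_Z)\to H^1(\Omega^1_S)$ is injective. Now consider the exact sequences
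\begin{gather*}
0\lra\Omega^1_Z(\log S)(-S)\lra\Omega^1_Z\lra\Omega^1_S\lra0,\\
0\lra\Omega^1_Z(-S)\lra\Omega^1_Z(\log S)(-S)\lra K_S\lra0.
\end{gather*}
As $S$ is rational, they give $H^1(\Omega_Z^1(-S))=0$. This is Serre dual to $H^2(\Theta_Z(-S))=0$. Finally $\Theta_Z|_S$ is an extension of $-K_S$ by $\Theta_S$, and both have $H^2=0$. Hence $H^2(\Theta_Z)=0$.
\proofend

\subsection{Connected sums}
Let $Z_1,Z_2$ be twistor spaces on $M_1,M_2$. Let $\mu_i:\tilde Z_i\to Z_i$ be the blowing-up of a twistor line $L_i$, and $Q_i\simeq L_i\times\CP^1$ its exceptional divisor. Choose a real isomorphism $Q_1\simeq Q_2$ which exchanges the two rulings. Let $Y_0=\tilde Z_1\cup_Q\tilde Z_2$ be the resulting normal crossing space, and $\mathscr T$ the sheaf of derivations of $\OO_{Y_0}$. A section of $\mathscr T$ is a pair of vector fields on $\tilde Z_1$ and $\tilde Z_2$ which are tangent to $Q$ and agree on it.

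\begin{prop}\label{prop:DF}(\cite[Sections 4--6]{DF})
Suppose $H^2(\Theta_{Z_i})=0$ for $i=1,2$. Then $Y_0$ has a semi-universal deformation $\mathscr Y\to B$, where $\mathscr Y$ and $B$ are non-singular and carry real structures extending that of $Y_0$. There is a real holomorphic function $t$ on $B$, with $dt\ne0$ and $\ker dt=H^1(\mathscr T)$ at the origin, such that near $Q$ the family has the local form $xy=t$. If $b\in B$ is real and small and $t(b)>0$, then the fiber $Y_b$ is the twistor space of a self-dual metric on $M_1\#M_2$. Real small deformations in $Y_b$ of a given twistor line $L\ne L_1$ of $Z_1$ are twistor lines.
\end{prop}

\begin{thm}\label{thm:realize}
Every real blow-up is realized in some twistor space.
\end{thm}

\noindent Proof.
We use induction on the length. Suppose that $S$, of length $n$, is realized in $Z_1$. Let $S'$ be the blowing-up of $S$ at $p$ and $\ol p$, where $|w(p)|\ne1$, and let $e,\ol e$ be the exceptional curves.

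First we construct the central fiber. Let $L_1$ be the twistor line through $p$. By (b), a twistor line contained in $S$ has intersection number zero with $\ell$, and so it lies in a real fiber of $w$. Thus $L_1\not\subset S$. Since $S\cdot L_1=2$, the line meets $S$ transversally at $p$ and $\ol p$. So $\mu_1^*S\simeq S'$, and this surface meets $Q_1$ in the two fibers $e,\ol e$.

Let $Z_2$ be the flag manifold, which is the twistor space of $\CP^2$. A twistor line $L_2$ is the transversal intersection of two conjugate divisors $D,\ol D$. Each is a Hirzebruch surface of degree one, on which $L_2$ is a section of self-intersection $1$. Their strict transforms are disjoint, and they meet $Q_2$ in two conjugate sections of $Q_2\to L_2$. We choose the gluing so that these sections are identified with $e$ and $\ol e$. Then
\[
S_0:=S'\cup D\cup\ol D\subset Y_0
\]
is a real Cartier divisor transversal to $Q$, with $H^1(\OO_{S_0})=0$. By Lemma \ref{lemma:van}, Proposition \ref{prop:DF} applies to $Y_0$.

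Next we compute some cohomology. Put
\[
\Theta_1=\Theta_{\tilde Z_1}(-\log(Q+S')),\qquad
\Theta_2=\Theta_{\tilde Z_2}(-\log(Q+D+\ol D)).
\]
The direct image of $\Theta_{\tilde Z_1}(-\log Q)$ is the kernel of $\Theta_{Z_1}\to N_{L_1/Z_1}$, and the higher direct images vanish. Since $H^1(N_{L_1/Z_1}\otimes F^{-1})=0$, Lemma \ref{lemma:van} gives $H^2(\Theta_{\tilde Z_1}(-\log Q)(-S'))=0$. We have an exact sequence
\[
0\lra\Theta_{\tilde Z_1}(-\log Q)(-S')\lra\Theta_1\lra\Theta_{S'}(-\log(e+\ol e))\lra0,
\]
whose last term has the same cohomology as $\Theta_{S'}$, because $e,\ol e$ are $(-1)$-curves. Hence $H^2(\Theta_1)=0$, and $H^1(\Theta_1)\to H^1(\Theta_{S'})$ is surjective. On the other side, $\Theta_2=\mu_2^*\Theta_{Z_2}(-\log(D+\ol D))$. As $H^2(\Theta_{Z_2})=0$ and $H^1(\OO_D(D))=0$, we get $H^2(\Theta_2)=0$. Let $\mathscr T_{S_0}\subset\mathscr T$ be the subsheaf preserving $S_0$. In the exact sequence
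\[
0\lra\mathscr T_{S_0}\lra\Theta_1\oplus\Theta_2\lra\Theta_Q(-\log(e+\ol e))\lra0,
\]
the last term is $\OO\oplus\OO(0,2)$ and has no $H^1$. We conclude that
\begin{equation}\label{eq:van}
H^2(\mathscr T_{S_0})=0,\qquad H^1(\mathscr T_{S_0})\lra H^1(\Theta_{S'})\ \text{ is surjective.}
\end{equation}

Now we deform $S_0$. Put $N=N_{S_0/Y_0}=\mathscr T/\mathscr T_{S_0}$. The connecting map $T_0B\to H^1(N)$ of
\[
0\lra N\lra N_{S_0/\mathscr Y}\lra\OO_{S_0}\otimes T_0B\lra0
\]
restricts to the natural map $H^1(\mathscr T)\to H^1(N)$, which is onto by \eqref{eq:van}. Hence $H^1(N_{S_0/\mathscr Y})=0$, and the Douady space $P$ of $\mathscr Y$ is non-singular at the point $o=[S_0]$. Subspaces near $S_0$ lie in fibers of $\mathscr Y\to B$, so we have a real holomorphic map $P\to B$. Its differential at $o$ has as image the kernel of the connecting map. This kernel is not contained in $H^1(\mathscr T)$, again by the surjectivity. So $dt\ne0$ on $P$, and $P_0=\{t=0\}\subset P$ is non-singular. By versality, every class in $H^1(\mathscr T_{S_0})$ is induced by a tangent vector of $P_0$.

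The universal family $\mathscr S\to P$ has the local form $xy=t$ along the double curves, so $\mathscr S$ is non-singular. The divisor $\{t=0\}\subset\mathscr S$ has three components $\mathscr S_1,\mathscr D,\ol{\mathscr D}$, which extend $S',D,\ol D$. The component $\mathscr D$ is a $\CP^1$-bundle, of which $\mathscr S_1\cap\mathscr D$ is a section. Thus its normal bundle $\OO(-\mathscr S_1)|_{\mathscr D}$ has degree $-1$ on the fibers. By \cite{FN} we can blow down $\mathscr D$ and $\ol{\mathscr D}$ along these fibers. We obtain a smooth family $\mathscr S'\to P$ with real structure, which equals $\mathscr S$ over $P\setminus P_0$ and equals $\mathscr S_1$ over $P_0$. By \eqref{eq:van}, its Kodaira-Spencer map $T_oP_0\to H^1(\Theta_{S'})$ is surjective.

Let $\mathscr K$ be the manifold of sequences of $n+1$ ordered pairs of distinct points, where each pair lies on the blowing-up of $\Sigma$ at the previous ones. It has a natural real structure and an action of $G={\rm Aut}^0\Sigma$. Since $(-1)$-curves are stable under deformation, we can blow down $\mathscr S'$ successively to a family of quadrics. We trivialize this family compatibly with $\sigma$, and obtain a real holomorphic map $\kappa:P\to\mathscr K$ which induces $\mathscr S'$. A tangent vector of $\mathscr K$ with zero Kodaira-Spencer class is tangent to the $G$-orbit. Therefore
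\[
G\times P\lra\mathscr K\times\mathbb C,\qquad(g,u)\longmapsto(g\cdot\kappa(u),\,t(u))
\]
is a submersion at $(1,o)$. So there are real points $(g,u)$ arbitrarily close to $(1,o)$ with $g\cdot\kappa(u)=\kappa(o)$ and $t(u)>0$. Let $Z$ be the fiber of $\mathscr Y$ over the image of such a point $u$. It is a twistor space on $(n+1)\CP^2$, and it contains $S'$ as a real divisor. This divisor has degree two, so (a) holds. The last assertion of Proposition \ref{prop:DF} gives (b).

It remains to check (c). The sheaf of relative logarithmic 1-forms of $\mathscr Y\to B$ is locally free. Its restriction $\Lambda$ to $Y_0$ fits in an exact sequence
\[
0\lra\Omega^1_{\tilde Z_1}(\log Q)(-Q)\lra\Lambda\lra\Omega^1_{\tilde Z_2}(\log Q)\lra0.
\]
We have $H^2(\Omega^1_{\tilde Z_i})=0$, because $H^2(\Omega^1_{Z_i})=0$ and the only higher direct image of $\Omega^1_{\tilde Z_i}$ is $R^1=\OO_{L_i}$. As $H^2(\OO_Q)=0$, the third term has $H^2=0$. The first term is the kernel of $\Omega^1_{\tilde Z_1}\to\Omega^1_Q$. The map $H^1(\Omega^1_{\tilde Z_1})\to H^1(\Omega^1_Q)$ is onto, since the classes of $\mu_1^*F$ and $Q$ span the target. So the first term also has $H^2=0$. Hence $H^2(\Lambda)=0$, and (c) follows by semicontinuity.
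\proofend

\subsection{Extension of $\mathbb C^*$-actions}

\begin{prop}\label{prop:action}
Let $S$ be realized in $Z$. Any holomorphic $\mathbb C^*$-action on $S$ extends to $Z$ in such a way that the induced action on $N_{S/Z}\simeq-K_S$ is the natural one. If $\sigma(\lambda x)=\ol\lambda^{-1}\sigma(x)$ holds on $S$, then it holds on $Z$.
\end{prop}

\noindent Proof.
Write $N=N_{S/Z}$. First we note that an automorphism of $Z$ which acts trivially on $S$ and on $N$ is the identity. It is trivial on the first-order neighborhood $2S$, since $\Theta_S\otimes N^{-1}\simeq\Omega^1_S$ has no sections. If it is trivial on $jS$ with $j\ge2$, its next term is a section of $\Theta_Z|_S\otimes N^{-j}$. This section vanishes, because by (b) the bundle splits on $\ell$ with the negative degrees $2-2j,\,1-2j,\,1-2j$.

Let $v$ be the generator of the action on $S$, lifted naturally to $N$. The neighborhood $2S$ is classified by an element $\xi\in H^1(\Theta_S\otimes N^{-1})$, represented by the differences of local retractions $2S\to S$. Each local retraction extends $v$ to a derivation of $\OO_{2S}$, and the differences of these extensions represent the Lie derivative of $\xi$. But $H^1(\Theta_S\otimes N^{-1})\simeq H^1(\Omega^1_S)=H^2(S,\mathbb C)$ equivariantly, and a connected group acts trivially on this space. So $v$ extends to a global derivation of $\OO_{2S}$. Next we use the exact sequence
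\[
0\lra\Theta_Z(-2S)\lra\Theta_Z(-\log S)\lra{\rm Der}(\OO_{2S})\lra0.
\]
Here $H^1(\Theta_Z(-2S))$ is dual to $H^2(\Omega^1_Z)=0$. Hence $v$ extends to a vector field on $Z$. By the first paragraph its flow at time $2\pi i$ is the identity, so it generates a $\mathbb C^*$-action. The last assertion also follows from the first paragraph.
\proofend

Whenever we use this action, we linearize $F=\OO(S)$ so that the defining section $s$ of $S$ is invariant. Then $F|_S\simeq-K_S$ is an equivariant isomorphism.

\section{Pluri-fundamental systems and minitwistor spaces}

Throughout this section $S$ is a real blow-up realized in a twistor space $Z$.

\subsection{A lower bound for the number of sections}

\begin{lemma}\label{lemma:bound}
Let $\Gamma_1,\dots,\Gamma_r$ be non-singular curves on $S$ whose sum has only nodes and satisfies $\sum\Gamma_\nu\cdot\ell\le2$. Let $k>0$ and $0\le b_\nu\le k$ be integers, and put
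\[
D_i=-(k-i)K_S-\sum_\nu(b_\nu-i)_+\Gamma_\nu .
\]
Then
\[
h^0(Z,kF)\ge1+\sum_{i=0}^{k-1}\chi(S,D_i).
\]
If $\mathbb C^*$ acts as in Proposition \ref{prop:action} and preserves each $\Gamma_\nu$, the same inequality holds for $h^0_{\inv}$ and $\chi_{\inv}$.
\end{lemma}

\noindent Proof.
Let $\mathscr I_\nu\subset\OO_Z$ be the ideal sheaf of $\Gamma_\nu$, and put $\mathscr J_i=\bigcap_\nu\mathscr I_\nu^{(b_\nu-i)_+}$. Locally there are coordinates $(x,y,s)$ in which each $\mathscr I_\nu$ is $(x,s)$, $(y,s)$ or the unit ideal. So the $\mathscr J_i$ are monomial ideals, and we have exact sequences
\[
0\lra\mathscr J_{i+1}\otimes F^{k-i-1}\overset{s}{\lra}\mathscr J_i\otimes F^{k-i}\lra\OO_S(D_i)\lra0
\qquad(0\le i<k),
\]
with $\mathscr J_k=\OO_Z$. The class $\ell$ is nef, and
\[
(K_S-D_i)\cdot\ell\le-2-2(k-i)+2(k-i)<0 .
\]
Hence $H^2(S,D_i)=0$. Together with $H^2(\OO_Z)=0$, this gives $H^2(\mathscr J_0\otimes F^k)=0$. Therefore
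\[
h^0(kF)\ge h^0(\mathscr J_0\otimes F^k)\ge\chi(\mathscr J_0\otimes F^k)=\chi(\OO_Z)+\sum_i\chi(S,D_i).
\]
In the presence of the action all these sequences are equivariant, and taking invariant parts is exact.
\proofend

\subsection{Algebraic minitwistor lines}
Suppose that $\mathbb C^*$ acts on $Z$. Minitwistor lines are the images of twistor lines in the local quotient spaces. In general the orbit of a twistor line is not contained in a divisor of $Z$, and then the minitwistor line is transcendental. The next proposition shows that it suffices to exclude this possibility.

\begin{prop}\label{prop:criterion}
Let $\mathbb C^*$ act on $Z$ as in Proposition \ref{prop:action}. Assume that there is a fixed point with tangent weights $(0,1,1)$, and that $h^0_{\inv}(kF)>2k+1$ for some $k>0$. Then $Z$ is Moishezon.
\end{prop}

\noindent Proof.
Take an invariant section $\varphi_0$ of $kF$ such that $f=\varphi_0/s^k$ is non-constant. Choose a twistor line $L\not\subset S$ on which $f$ is defined and non-constant. Since $h^0(kF|_L)=2k+1$, some non-zero invariant section $\varphi$ vanishes on $L$. Thus the minitwistor line of $L$ lies on the zero locus of the invariant meromorphic function $g=\varphi/s^k$. The functions $f,g$ are algebraically independent. For if $R(f,g)=0$ with $R$ irreducible, then $R(\,\cdot\,,0)\ne0$ because $g\neq0$, and restricting to $L$ shows that $f|_L$ is constant.

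Suppose that the algebraic dimension of $Z$ is two. Then the general fiber of the algebraic reduction is an elliptic curve \cite[Theorem 12.4]{U}. So the irreducible component of the level set of $(f,g)$ through a general point $x$ is a compact curve of geometric genus one, and it is $\mathbb C^*$-invariant. By the assumption on the weights we may choose $x$ so that $x$ is not fixed and $\lim_{\lambda\to0}\lambda x$ exists. Then $\mathbb C^*$ acts non-trivially on the normalization of this curve and has a fixed point on it. This is impossible for an elliptic curve. Hence the algebraic dimension is three.
\proofend

\subsection{The quotient surface}
Recall from \cite[Definition 2.11]{HN} that a {\em minitwistor space of index $m$} is a pair $(T,|C|)$, where $T$ is a non-singular projective surface and $C$ is a rational curve with $C^2=2m$ whose singularities are $m-1$ nodes.

\begin{prop}\label{prop:mt}
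Suppose that $Z$ is Moishezon and has an effective $\mathbb C^*$-action as in Proposition \ref{prop:action}, with $\sigma(\lambda x)=\ol\lambda^{-1}\sigma(x)$. Then there is a meromorphic quotient map $q:Z\dashrightarrow T$ such that, for a general twistor line $L$, the pair $(T,|q(L)|)$ is a minitwistor space. Its index $m$ satisfies $h^0(mF)\ge m+3$. In particular, if $h^0(F)=1$, the minitwistor lines have nodes.
\end{prop}

\noindent Proof.
Since $Z$ is Moishezon, $F$ is big \cite{P88}. So the function field $\mathbb C(Z)$ is generated by semi-invariants. Let $K_0$ be the field of invariants. As the action is effective, $\mathbb C(Z)=K_0(y)$ for any $y\neq0$ of weight one. Let $T$ be a non-singular projective model of $K_0$, and $q$ the induced map.

Let $D\subset Z$ be an invariant prime divisor. No root of unity $\varepsilon\ne1$ fixes $D$ pointwise. Otherwise $\varepsilon$ would preserve every twistor line, as $D$ meets all of them, and would act trivially on $Z$. The field $\mathbb C(D)$ is generated by the classes of semi-invariants of order zero along $D$. Hence we can choose $y$ with ${\rm ord}_D\,y=0$. By invariance,
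\[
{\rm ord}_D\Big(\sum a_iy^i\Big)=\min_i{\rm ord}_D\,a_i\qquad(a_i\in K_0).
\]
So ${\rm ord}_D|_{K_0}$ has value group $\mathbb Z$ and a residue field of transcendence degree one. After blowing up $T$, it is the valuation of a curve on $T$, and then $q$ is a submersion at the general point of $D$. We do this for the finitely many divisors along which $dq$ degenerates, all of which are invariant. Then $q$ is a holomorphic submersion outside a set of codimension two, and a general twistor line $L$ avoids this set.

Along such a line the generator of the action defines a nowhere vanishing section of $N_{L/Z}$, which corresponds to a non-zero real tangent vector of $M$. Hence $q|_L$ is an immersion with normal bundle $\OO(1)^{\oplus2}/\OO\simeq\OO(2)$. It is birational onto its image $C$, because a multiple cover of a rational curve is ramified. The map $H^0(N_{L/Z})\to H^0(\OO(2))$ is surjective, so $C$ is a general member of its family. Sections of $\OO(2)$ take arbitrary values at three given points, and therefore $C$ has only nodes. If their number is $m-1$, then $C^2=2m$ by \cite[Lemma 2.9]{HN}.

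The divisor $q^*C$ is the closure of $\mathbb C^*\cdot L$. It is real and has degree $C^2=2m$, so it belongs to $|mF|$. Finally $h^0(T,C)=m+3$ by \cite[Propositions 2.8 and 2.14]{HN}.
\proofend

By \cite[Theorem 2.10]{HN}, the Severi variety of these nodal curves has an Einstein-Weyl structure. By \cite{JT}, it is locally the complexification of the quotient of the self-dual structure by the circle action.

\section{Explicit examples}

Both constructions use the curve $X=\{w=z^2\}\subset\Sigma$. It is real, non-singular and rational, with $X^2=4$ and $X\cdot\ell=2$. We write $E_i$ for the exceptional curve of $p_i$. Each blowing-up is understood to be accompanied by its conjugate.

\subsection{Examples with $\mathbb C^*$-action}
Let $\mathbb C^*$ act on $\Sigma$ by $(z,w)\mapsto(\lambda z,\lambda^2w)$. Then $\sigma(\lambda x)=\ol\lambda^{-1}\sigma(x)$, and the function $\tau=w/z^2$ is invariant. We blow up four infinitely near points of $X$:
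\[
p_1=(0,0),\qquad p_2=X\cap E_1,\qquad p_3=X\cap E_2,\qquad p_4=X\cap E_3 .
\]
The curve $A:=E_2$ is fixed pointwise, with normal weight one. For $n\ge5$ we also blow up $n-4$ distinct points $p_5,\dots,p_n$ of $A$ at which $\tau\ne0,1,\infty$. The result is a real blow-up $S_n$ of length $n$ with an effective $\mathbb C^*$-action. On it we have
\[
A^2=2-n,\qquad X^2=-4 .
\]
The function $\tau$ defines a ruling $S_n\to\CP^1$ with sections $A$ and $\ol A$. Let $\Phi$ be a general fiber. The fibers over $0,\infty,1$ are the chains
\begin{align*}
\Phi_0&=\{w=0\}+2\{z=\infty\}+\ol E_1,\\
\Phi_\infty&=E_1+2\{z=0\}+\{w=\infty\},\\
\Phi_1&=E_3+2E_4+X+2\ol E_4+\ol E_3 .
\end{align*}
Let $G_1,\dots,G_4$ be the four components of multiplicity two. They are disjoint $(-1)$-curves which do not meet $A\cup\ol A$. The group acts on each $G_\nu$ with weight $\pm2$, and $-1\in\mathbb C^*$ acts on its normal bundle by $-1$.

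Consider the invariant bivector $\theta=z\partial_z\wedge w\partial_w$. After the first two steps the surface is toric, and the divisor of $\theta$ is its boundary. This divisor has multiplicity one at $p_3,p_5,\dots,p_n$ and multiplicity zero at $p_4$. Hence on $S_n$
\begin{equation}\label{eq:K}
{\rm div}\,\theta=A+\ol A+\Phi_0+\Phi_\infty-\sum_{\nu=1}^4G_\nu .
\end{equation}

\begin{lemma}\label{lemma:Sn}
Let $n\ge5$ and $K=K_{S_n}$. (i) $H^0(S_n,-K)=0$. (ii) For integers $j\ge1$ and $0\le b\le j/2$ we have $\chi_{\inv}(S_n,-jK-bX)\ge b-1$.
\end{lemma}

\noindent Proof.
(i) As $-K\cdot A=4-n<0$, a member of $|-K|$ contains $A+\ol A$. By \eqref{eq:K} the remainder lies in $|2\Phi-\sum G_\nu|$. It corresponds to a section of $\OO_{\CP^1}(2)$ vanishing at $0,1$ and $\infty$, and there is no such non-zero section.

(ii) By \eqref{eq:K}, $-jK\simeq\OO(jA+j\ol A+2j\Phi-j\sum G_\nu)$ equivariantly. We start from $\OO(2j\Phi)$, whose cohomology is pulled back from $\CP^1$, so that $\chi_{\inv}=2j+1$. We then change the divisor by one curve at a time.

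Subtracting $G_\nu$ for the $(c+1)$-st time decreases $\chi_{\inv}$ by $\chi_{\inv}(\OO_{G_\nu}(-cG_\nu))$. This line bundle has degree $c\ge0$, and its sections have distinct weights of the same parity as $c$. So the decrease is at most one if $c$ is even, and is zero if $c$ is odd. Adding $A$ for the $c$-th time ($c\ge1$) does not change $\chi_{\inv}$, because $A$ is fixed pointwise and the relevant line bundle on $A$ has weight $\pm c\ne0$. The same holds for $\ol A$. Thus
\[
\chi_{\inv}(-jK)\ge2j+1-4\lceil j/2\rceil\ge-1 .
\]

Finally let $0\le c<b$. The line bundle $(-jK-cX)|_X$ has the invariant meromorphic section $\theta^j(\tau-1)^c$. This section has no zeros or poles on the open orbit. It has poles of order $j-2c>0$ at both fixed points $X\cap E_4$ and $X\cap\ol E_4$. So the bundle has $h^0=0$ and $h^1_{\inv}=1$. Hence each of the $b$ subtractions of $X$ increases $\chi_{\inv}$ by one.
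\proofend

\begin{thm}\label{thm:main}
For every $n\ge5$ there is a Moishezon twistor space on $n\CP^2$ whose fundamental system consists of a single member. It has a $\mathbb C^*$-action whose quotient is a minitwistor space of index at least two.
\end{thm}

\noindent Proof.
By Theorem \ref{thm:realize}, $S_n$ is realized in a twistor space $Z$. By Lemma \ref{lemma:Sn} (i) and the exact sequence
\[
0\lra\OO_Z\lra F\lra-K_{S_n}\lra0,
\]
we have $h^0(F)=1$. Extend the action to $Z$ by Proposition \ref{prop:action}. At a point of $A$ the tangent weights on $S_n$ are $(0,1)$, so the normal bundle $-K_{S_n}$ has weight one. Thus the tangent weights on $Z$ are $(0,1,1)$.

We apply Lemma \ref{lemma:bound} to the single curve $X$, with $k=24$ and $b_1=12$. Since $(12-i)_+\le(24-i)/2$, Lemma \ref{lemma:Sn} (ii) gives
\[
h^0_{\inv}(24F)\ge1+\sum_{i=0}^{23}\big((12-i)_+-1\big)=55>49 .
\]
So $Z$ is Moishezon by Proposition \ref{prop:criterion}. The last assertion is Proposition \ref{prop:mt}.
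\proofend

\begin{rmk}{\em
The points $p_5,\dots,p_n$ destroy the anticanonical curves, but they do not enter the estimate for invariant sections. They play the same role as the monopole points in LeBrun's metrics \cite{L91}, whose minitwistor space is a quadric for every $n$.}
\end{rmk}

\subsection{An example without symmetry}
We again blow up four points of $X$, but now over a fiber which is transversal to $X$. Fix $w_0$ with $0<|w_0|<1$, and let $\ell_0=\{w=w_0\}$. We blow up
\begin{gather*}
p_1=(\sqrt{w_0},w_0),\qquad p_2=X\cap E_1,\qquad p_3=X\cap E_2,\\
p_4=(-\sqrt{w_0},w_0),\qquad p_5=E_1\cap\ell_0 .
\end{gather*}
The result is a real blow-up $S$ of length five, with $K_S^2=-2$. On it we have
\[
X^2=-4,\qquad\ell_0^2=E_1^2=-3,\qquad E_2^2=-2 .
\]
Among $X,\ell_0,E_1,E_2$ and their conjugates, the only intersections are $E_1\cdot E_2=\ol E_1\cdot\ol E_2=1$. All these curves except $X$ lie in fibers of $w$.

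\begin{thm}\label{thm:nosym}
There is a Moishezon twistor space on $5\CP^2$ which has exactly one fundamental divisor and no non-zero holomorphic vector field.
\end{thm}

\noindent Proof.
By Theorem \ref{thm:realize}, $S$ is realized in a twistor space $Z$. As $-K_S\cdot X=-2$, any anticanonical curve contains $X$. But $-K_S-X=\ell-E_5-\ol E_5$ is not effective, because $E_5$ and $\ol E_5$ lie in different fibers of $w$. So $h^0(-K_S)=0$ and $h^0(F)=1$.

We apply Lemma \ref{lemma:bound} to the seven curves above, with $k$ divisible by $48$ and $b_\nu=c_\nu k$. We take
\[
c=\tfrac23\ \text{ for }X,\qquad c=\tfrac12\ \text{ for }\ell_0,\qquad
c=\tfrac9{16}\ \text{ for }E_1,\qquad c=\tfrac38\ \text{ for }E_2,
\]
and the same values for the conjugate curves. The Riemann-Roch formula on $S$ gives $h^0(kF)\ge Vk^3/6+O(k^2)$, where
\[
V=3\int_0^1\Big((1-x)K_S+\sum_\nu(c_\nu-x)_+\Gamma_\nu\Big)^2dx .
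\]
We expand the square. The first term contributes $K_S^2$. A rational curve of self-intersection $-a$ with coefficient $c$ contributes
\[
3\int_0^c\big(2(a-2)(1-x)(c-x)-a(c-x)^2\big)dx=3(a-2)c^2-2(a-1)c^3 .
\]
An intersection point of two curves with coefficients $c\ge d$ contributes $3cd^2-d^3$. Thus $X$ gives $8/9$, $\ell_0$ gives $1/4$, and the chain $E_1+E_2$ gives
\[
3c^2-4c^3+3cd^2-3d^3=\tfrac{81}{256}\qquad\big(c=\tfrac9{16},\ d=\tfrac38\big).
\]
Therefore
\[
V=-2+\frac89+2\cdot\frac14+2\cdot\frac{81}{256}=\frac{25}{1152}>0 .
\]
So $F$ is big, and $Z$ is Moishezon.

A vector field on $Z$ is tangent to the unique fundamental divisor $S$. Its restriction to $S$ is tangent to the negative curves, so it descends to a vector field on $\Sigma$ tangent to $X$ and $\ell_0$. Tangency to $X$ makes it a multiple of $z\partial_z+2w\partial_w$, and tangency to $\ell_0$ then makes it zero. So the vector field vanishes on $S$. Its normal component along any small deformation of a twistor line is a section of $\OO(-1)^{\oplus2}$, and hence is zero. These curves pass through a given point in an open set of directions. Therefore the vector field is zero.
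\proofend

\end{document}
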